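\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newcommand{\er}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\title{Polynomials of almost normal elements\\ and smooth sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filonov and Kachkovskiy estimated the norm and the resolvent of a polynomial
$p(a,a^*)$ in a contraction $a$ satisfying $\|[a,a^*]\|\le\delta$, with errors
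linear in $\delta$. We give a short proof of their three theorems. Squares of
smooth functions take the place of squares of polynomials, so that a partition
of unity can be used instead of the Positivstellens\"atze of Putinar and
Scheiderer.

{\it 2020 Mathematics Subject Classification:} 47A60, 46L05, 11E25.

{\it Keywords:} $C^*$-algebras, almost normal elements, smooth functional
calculus, sums of squares.
\end{abstract}

\section{Introduction}

For a normal element $a$ of a unital $C^*$-algebra $\A$, the continuous
functional calculus expresses the norms of $f(a)$ and of its resolvent through
the values of $f$ on the spectrum of $a$. This note concerns what is left of
these formulae when one only knows that
\begin{equation}\label{an}
\|a\|\le1,\qquad \|[a,a^*]\|\le\delta .
\end{equation}
As in \cite{FK}, a polynomial $p(z,\bar z)=\sum p_{kl}z^k\bar z^l$ is evaluated
at $a$ by the rule
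$$
p(a,a^*)=\sum p_{kl}\,a^k(a^*)^l .
$$
We give a new proof of the following three theorems of Filonov and Kachkovskiy
\cite[Theorems 1.1--1.3]{FK}.

\begin{theorem}\label{t1}
For every polynomial $p$ there is a constant $C(p)$ such that \eqref{an}
implies
$$
\|p(a,a^*)\|\le\max_{|z|\le1}|p(z,\bar z)|+C(p)\delta .
$$
\end{theorem}

Bounds on the resolvent of $a$ allow one to cut holes in the disk. Fix
$\lambda_j\in\C$ and $R_j>0$, $1\le j\le m-1$. Suppose that the elements
$a-\lambda_j\one$ are invertible and
\begin{equation}\label{res}
\|(a-\lambda_j\one)^{-1}\|\le R_j^{-1},\qquad 1\le j\le m-1 .
\end{equation}
Put $g_0=1-|z|^2$, $g_j=|z-\lambda_j|^2-R_j^2$ for $j\ge1$, and
$$
S=\{z\in\C\colon g_j(z)\ge0,\ 0\le j\le m-1\}.
$$
The whole disk corresponds to $m=1$. As in \cite{FK}, constants may depend on
the fixed numbers $\lambda_j$, $R_j$. They never depend on $\A$, $a$ or
$\delta$.

\begin{theorem}\label{t2}
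Let $S\ne\varnothing$. For every polynomial $p$ and every $\er>0$ there is a
constant $C(p,\er)$ such that \eqref{an} and \eqref{res} imply
$$
\|p(a,a^*)\|\le\max_{z\in S}|p(z,\bar z)|+\er+C(p,\er)\delta .
$$
\end{theorem}

\begin{theorem}\label{t3}
For every polynomial $p$ and all $\er,\ka>0$ there is
$\delta_0=\delta_0(p,\ka,\er)>0$ with the following property. If \eqref{an} and
\eqref{res} hold with $\delta<\delta_0$, and $\dist(\mu,p(S))\ge\ka$, then
$p(a,a^*)-\mu\one$ is invertible and
$$
\|(p(a,a^*)-\mu\one)^{-1}\|\le\ka^{-1}+\er .
$$
\end{theorem}

In \cite{FK} the last estimate has a further term $C\delta$ on the right, which
can be absorbed by decreasing $\er$ and $\delta_0$. Our argument also shows that
$\er$ may be omitted in Theorem \ref{t2} when the circles $\{g_j=0\}$ are
disjoint (Corollary \ref{cor}).

The most delicate of the three statements is Theorem \ref{t1}. The other two
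can also be reached non-constructively, by the standard passage to a quotient
$\prod\A_n/\bigoplus\A_n$, but that gives no rate in Theorem \ref{t1}.
Approximation by normal matrices, based on Lin's theorem \cite{L}, gives at best
the rate $\delta^{1/2}$, as explained in \cite{FK}.

The proofs in \cite{FK} write a non-negative polynomial as a sum of squares of
polynomials with weights $1$ and $g_j$. For Theorems \ref{t2} and \ref{t3} this
is Putinar's theorem \cite{Put}. To get uniformity in $\mu$, it is reproved
there along the lines of \cite{NS}, using a {\L}ojasiewicz inequality and a
quantitative P\'olya theorem. For Theorem \ref{t1} the polynomial has zeros, and
the representation is quoted from Scheiderer \cite[Corollary 3.3]{Sch}. His
result rests on a local-global principle for archimedean preorderings and on the
theory of sums of squares in two-dimensional local rings \cite{Sch1}. We know of
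no other proof of Theorem \ref{t1}.

We keep the idea of \cite{FK} that a weighted sum of squares gives an almost
positive element. Our observation is that the squared functions need only be
\emph{smooth}. The existence of a representation then becomes a local question.
For Theorems \ref{t2} and \ref{t3} it is settled by taking the square root of a
positive function. For Theorem \ref{t1} it is settled by pairing complex
conjugate roots. Apart from basic facts on $C^*$-algebras and Fourier series, we
quote only the Weierstrass preparation theorem and the Newton--Puiseux theorem.
Neither is needed for Theorems \ref{t2} and \ref{t3}.

The separate ingredients are known. Functions of almost commuting operators were
defined through Fourier expansions by Carey and Pincus \cite{CP} in the trace
class setting; see also \cite{AP}, and \cite{LV} for norm estimates of the kind
used here. Non-polynomial sums of squares give lower bounds for operators in the
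work of Fefferman and Phong \cite{FP}. Lemma \ref{germ}, which we prove in full,
goes back to Bochnak and Risler \cite{BR}. Gluing local analytic sums of squares
is an intermediate step in Marshall's proof of the strip theorem \cite{M} and in
\cite{SW}. The latter paper also contains the standard device of adjoining a
square root of the weight, which we use at boundary points.

\section{Proofs of the main results}

Identify $\C$ with $\R^2$, let $Q=[-2,2]^2$, and denote by $C^\infty(Q)$ the
algebra of complex functions on $Q$ that extend smoothly to a neighbourhood of
$Q$. This section contains the operator part of the proofs. The required
representations of polynomials are constructed in Section \ref{repr}.

\subsection{Smooth functions of an almost normal element}

Let $a$ satisfy \eqref{an}, and write $a=x+iy$ with self-adjoint $x,y$. Then
$\|x\|,\|y\|\le1$ and $\|[x,y]\|\le\delta/2$. Fix a smooth $2\pi$-periodic
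function $h\colon\R\to[-2,2]$ such that $h(s)=s$ on $[-1,1]$. For
$f\in C^\infty(Q)$, take the Fourier expansion
$$
f\bigl(h(s)+ih(t)\bigr)=\sum_{k,l\in\Z}\hat f_{kl}\,e^{iks}e^{ilt}
$$
and put
$$
T(f)=\sum_{k,l\in\Z}\hat f_{kl}\,e^{ikx}e^{ily}.
$$
The coefficients decay faster than any power, so $T$ is a well defined linear
map, and $\|T(f)\|\le\sum|\hat f_{kl}|$ for all $a$.

For expressions $b,c$ depending on $a$, we write $b\approx c$ if
$\|b-c\|\le C\delta$ with $C$ independent of $\A$, $a$ and $\delta$. Such
relations may be added, and multiplied by uniformly bounded factors such as
$T(f)$.

\begin{lemma}\label{calc}
For all $f,g\in C^\infty(Q)$ and every polynomial $p$,
$$
T(fg)\approx T(f)T(g),\qquad T(\bar f)\approx T(f)^*,\qquad
T(p)\approx p(a,a^*).
$$
\end{lemma}

\begin{proof}
If $b$ is self-adjoint, the derivative of $t\mapsto e^{itb}ce^{-itb}$ has norm
$\|[b,c]\|$, whence $\|[e^{ikb},c]\|\le|k|\,\|[b,c]\|$. Using this twice, we get
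$\|[e^{ily},e^{ikx}]\|\le|kl|\delta/2$. The first two relations now follow from
the identities
\begin{align*}
T(f)T(g)-T(fg)&=\sum \hat f_{kl}\,\hat g_{k'l'}\,
e^{ikx}[e^{ily},e^{ik'x}]e^{il'y},\\
T(f)^*-T(\bar f)&=\sum \overline{\hat f_{kl}}\,[e^{-ily},e^{-ikx}].
\end{align*}
The third follows from the first, since $T(1)=\one$, $T(z)=h(x)+ih(y)=a$ and
$T(\bar z)=h(x)-ih(y)=a^*$.
\end{proof}

The next lemma is the smooth counterpart of \cite[Lemma 2.2]{FK}.

\begin{lemma}\label{pos}
Suppose that a real-valued polynomial $q$ can be written on $Q$ as
\begin{equation}\label{sos}
q=\sum_{\nu=1}^N\bigl(|u_\nu|^2+g_{j(\nu)}|v_\nu|^2\bigr),
\qquad u_\nu,v_\nu\in C^\infty(Q),
\end{equation}
where $0\le j(\nu)\le m-1$. Then there is a constant $C$ such that \eqref{an}
and \eqref{res} imply $q(a,a^*)\ge-C\delta\one$.
\end{lemma}

\begin{proof}
By \eqref{an} and \eqref{res}, the elements $g_0(a,a^*)=\one-aa^*$ and
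$g_j(a,a^*)=(a-\lambda_j\one)(a-\lambda_j\one)^*-R_j^2\one$ are positive.
Lemma \ref{calc} gives
$$
q(a,a^*)\approx\sum_\nu\Bigl(T(u_\nu)^*T(u_\nu)
+T(v_\nu)^*\,g_{j(\nu)}(a,a^*)\,T(v_\nu)\Bigr).
$$
Thus the self-adjoint element $q(a,a^*)$ lies within $C\delta$ of a positive
one.
\end{proof}

Call a point of $S$ a \emph{corner} if $g_j$ vanishes there for at least two
indices $j$. Proposition \ref{rep} below states that \eqref{sos} holds whenever
$q\ge0$ on $S$ and $q>0$ at the corners. This covers both the polynomials that
are positive on $S$ and, for $m=1$, those that are non-negative on the disk.

\subsection{Proofs of Theorems \ref{t1}--\ref{t3}}

Write $P=p(a,a^*)$.

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
We may assume that $p\ne0$. For Theorem \ref{t1}, take $m=1$ and $M=\max_S|p|$.
For Theorem \ref{t2}, take $M=\max_S|p|+\er$. In both cases $M>0$, and
$q=M^2-|p|^2$ has the form \eqref{sos} by Proposition \ref{rep}. Lemma
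\ref{calc} gives $q(a,a^*)\approx M^2\one-P^*P$. Hence
$P^*P\le(M^2+C\delta)\one$ by Lemma \ref{pos}, and
\[
\|P\|\le\sqrt{M^2+C\delta}\le M+\frac{C\delta}{2M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $\rho=(\ka^{-1}+\er)^{-1}$, $\eta=(\ka-\rho)/3>0$ and $L=\sum|p_{kl}|$.
Since $\|P\|\le L$, the Neumann series settles the case $|\mu|\ge L+\ka$. The
remaining $\mu$ with $\dist(\mu,p(S))\ge\ka$ form a bounded set that does not
depend on $a$. Choose a finite $\eta$-net in this set.

Let $\mu'$ be a point of the net, and let $b=P-\mu'\one$. The polynomial
$q=|p-\mu'|^2-(\rho+2\eta)^2$ is positive on $S$, so it has the form \eqref{sos}.
By Lemma \ref{calc},
$$
b^*b\approx q(a,a^*)+(\rho+2\eta)^2\one\approx bb^* .
$$
Lemma \ref{pos} therefore gives $b^*b\ge(\rho+\eta)^2\one$ and
$bb^*\ge(\rho+\eta)^2\one$ for $\delta<\delta_0$, where one $\delta_0>0$ serves
the whole finite net. Thus $b$ is invertible and
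$\|b^{-1}\|\le(\rho+\eta)^{-1}$. If $|\mu-\mu'|\le\eta$, the Neumann series shows
that $P-\mu\one=b-(\mu-\mu')\one$ has an inverse of norm at most
$\rho^{-1}=\ka^{-1}+\er$.
\end{proof}

\subsection{A corollary}

\begin{cor}\label{cor}
If $S$ is nonempty and has no corners, then Theorem {\rm\ref{t2}} holds with
$\er=0$.
\end{cor}

\begin{proof}
Such a set has interior points, so $M=\max_S|p|$ is positive unless $p=0$.
Proposition \ref{rep} applies to $M^2-|p|^2$, and we conclude as in the proof of
Theorem \ref{t1}.
\end{proof}

\section{Smooth representations of non-negative polynomials}\label{repr}

It remains to prove the following statement, in which no operators appear.

\begin{prop}\label{rep}
Every real-valued polynomial $q$ that is non-negative on $S$ and positive at the
corners of $S$ has a representation \eqref{sos}.
\end{prop}

\subsection{Non-negative analytic functions of two variables}

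This subsection is needed only when $q$ has zeros in $S$. We write $\C\{\cdot\}$
for rings of convergent power series, and $\bar F$ for the series obtained from
$F$ by conjugating the coefficients. At real points, $F\bar F=|F|^2$. Recall two
classical theorems (see, for example, \cite[Chapters 6 and 7]{F}).

\begin{itemize}
\item \emph{Weierstrass preparation.} If $f\in\C\{s,t\}$ and
$f(0,t)\not\equiv0$, then there is a unique factorization $f=EW$ in which
$E\in\C\{s,t\}$, $E(0,0)\ne0$, and $W\in\C\{s\}[t]$ is monic of some degree
$d\ge0$ with $W(0,t)=t^d$.
\item \emph{Newton--Puiseux.} For such a $W$ there is $n\ge1$ such that
$W(\xi^n,t)$ is a product of $d$ factors $t-\tau(\xi)$, where
$\tau\in\C\{\xi\}$ and $\tau(0)=0$.
\end{itemize}

\begin{lemma}\label{germ}
Let $f$ be real analytic and non-negative near the origin of $\R^2$. Then
$f=F\bar F$ for some $F\in\C\{s,t\}$.
\end{lemma}

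\begin{proof}
We may assume that $f\not\equiv0$ and, after a rotation, that
$f(0,t)\not\equiv0$. Write $f=EW$ as above. By uniqueness, $E$ and $W$ have real
coefficients. From $f(0,t)=E(0,t)t^d$ with small $t>0$ we get $E(0,0)>0$. Hence
$\sqrt E$ is real analytic, and $W\ge0$ near the origin of $\R^2$.

Consider the roots $\tau\in\C\{\xi\}$ of $W(\xi^n,t)$. The substitutions
$\xi\mapsto\zeta\xi$ with $\zeta^n=1$ fix this polynomial, so they permute its
roots and preserve multiplicities. For an orbit $O$ of this action, the product
$\prod_{\tau\in O}(t-\tau(\xi))$ is invariant, and therefore equals
$W_O(\xi^n,t)$ for some $W_O\in\C\{s\}[t]$. Thus
$$
W=\prod_O W_O^{\,k(O)},
$$
where $k(O)$ is the common multiplicity of the roots in $O$. Since $W$ is real,
the conjugation $\tau\mapsto\bar\tau$ maps each orbit $O$ to an orbit $\bar O$,
with $k(\bar O)=k(O)$ and $W_{\bar O}=\overline{W_O}$.

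We claim that $k(O)$ is even if $\bar O=O$. Take $\tau\in O$. Then
$\bar\tau(\xi)=\tau(\zeta\xi)$ for some $\zeta$ with $\zeta^n=1$. Let
$\xi_0=r\sqrt\zeta$, with $r>0$ small and either choice of the square root. Then
$\zeta\bar\xi_0=\xi_0$, so that
$$
\overline{\tau(\xi_0)}=\bar\tau(\bar\xi_0)=\tau(\zeta\bar\xi_0)=\tau(\xi_0),
\qquad \xi_0^n=\pm r^n .
$$
Thus $(\xi_0^n,\tau(\xi_0))$ is a real point close to the origin. For small
$r>0$, distinct roots take distinct values at $\xi_0$. So the real polynomial
$t\mapsto W(\xi_0^n,t)$ has a zero of order exactly $k(O)$ at $\tau(\xi_0)$. It
is non-negative near this zero, which proves the claim.

Now let $F$ be the product of $\sqrt E$, of $W_O^{k(O)/2}$ for each orbit
$O=\bar O$, and of $W_O^{k(O)}$ for one orbit from each pair $O\ne\bar O$. Then
$F\bar F=EW=f$.
\end{proof}

\subsection{Proof of Proposition \ref{rep}}

It suffices to show that each $z_0\in Q$ has an open neighbourhood in $\C$ on
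which
\begin{equation}\label{loc}
q=|u|^2+g_j|v|^2
\end{equation}
for some index $j$ and smooth functions $u,v$. Indeed, by compactness there are
then finitely many such neighbourhoods $U_\nu$ and real functions
$\psi_\nu\in C_0^\infty(U_\nu)$ without common zeros in $Q$. Put
$\varphi_\nu=\psi_\nu/(\sum_k\psi_k^2)^{1/2}$. Multiplying the identity
\eqref{loc} for $U_\nu$ by $\varphi_\nu^2$ and summing over $\nu$, we get
\eqref{sos}.

Since $q>0$ at the corners, one of the following three cases occurs.

\smallskip
\emph{Case 1: $q(z_0)>0$ or $z_0\notin S$.} There are $j$ and $K\ge0$ such that
$q-Kg_j$ is positive at $z_0$. If $q(z_0)>0$, take $K=0$; otherwise take $j$ with
$g_j(z_0)<0$ and a large $K$. Then \eqref{loc} holds with $u=\sqrt{q-Kg_j}$ and
$v=\sqrt K$. For $q$ positive on $S$, which is all that Theorems \ref{t2} and
\ref{t3} require, the proof ends here.

\smallskip
\emph{Case 2: $g_j(z_0)>0$ for all $j$.} Here $q\ge0$ near $z_0$, and Lemma
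\ref{germ} gives \eqref{loc} with $v=0$.

\smallskip
\emph{Case 3: $z_0\in S$, and $g_j(z_0)=0$ for exactly one $j$.} The gradient of
$g_j$ does not vanish on the circle $\{g_j=0\}$, so there are real analytic
coordinates $(s,t)$ centred at $z_0$ with $t=g_j$. In these coordinates $S$ is
locally the half-plane $t\ge0$. Hence $q(s,w^2)\ge0$ for all small real $s,w$,
and Lemma \ref{germ} gives $q(s,w^2)=F(s,w)\bar F(s,w)$. Separate the even and
odd powers of $w$:
$$
F(s,w)=u(s,w^2)+w\,v(s,w^2),\qquad u,v\in\C\{s,t\}.
$$
Comparing the even powers of $w$ in $q(s,w^2)=F\bar F$, we find that
$q=u\bar u+t\,v\bar v$ in $\C\{s,t\}$. Being an identity of convergent series,
this holds for all small real $s$ and $t$, including $t<0$. This is \eqref{loc}.
\qed

\subsection{Two remarks}

\begin{remark}
The constants in Theorems \ref{t2} and \ref{t3} can be computed, as they can in
\cite{FK}, because for $q>0$ on $S$ the representation \eqref{sos} has a closed
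form. Let $\theta(t)=e^{1/t}$ for $t<0$ and $\theta(t)=0$ for $t\ge0$. The smooth
function $G=-\sum_j g_j\theta(g_j)^2$ vanishes on $S$ and is positive elsewhere.
Choose $K\ge0$ greater than $-q/G$ on the compact set
$\{z\in Q\colon q(z)\le0\}$, which does not meet $S$. Then $q+KG>0$ on $Q$, and
$$
q=\bigl(\sqrt{q+KG}\,\bigr)^2+\sum_{j=0}^{m-1}
g_j\bigl(\sqrt K\,\theta(g_j)\bigr)^2 .
$$
This is a smooth version of the first step of the constructions in
\cite{NS,FK}; the square root replaces all their later steps. The proof of Lemma
\ref{calc} bounds the constant in Lemma \ref{pos} in terms of the Fourier
coefficients of the functions in this formula. For Theorem \ref{t1}, neither our
proof nor that of \cite{FK} gives a bound for $C(p)$ depending only on the degree
and the size of the coefficients of $p$.
\end{remark}

\begin{remark}
Proposition \ref{rep} would be false with polynomial $u_\nu$ and $v_\nu$. Let $S$
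be the disk with one hole, lying strictly inside it and not centred at the
origin. There are no corners, so $g_0g_1$ has a representation \eqref{sos}. It is
shown in \cite[Section 3.2]{FK} that it has no polynomial one.
\end{remark}

\end{document}
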